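\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\wDiff}{\widetilde{Diff}}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Var}{Var}
\newcommand{\real}{\mathbb{R}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\Lieh}{\mathfrak{h}}
\newcommand{\Liek}{\mathfrak{k}}
\newcommand{\llangle}{\langle\!\langle}
\newcommand{\rrangle}{\rangle\!\rangle}

\title[Semi-rigid curves and normal geodesics]{Semi-rigid curves and normal geodesics on infinite-dimensional manifolds}
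\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The main theorem of Grong, Markina and Vasil'ev on infinite-dimensional sub-Riemannian manifolds asserts that every geodesic is semi-rigid or normal, and that the solutions of the normal equations are geodesics. We show that the first assertion is false as stated, even for a minimizer on a Hilbert Lie group with a strong metric. The theorem becomes true if the multiplier is allowed to be any linear functional. In finite codimension, a dimension count shows that every such multiplier is a smooth curve. This gives a short proof of the original statement in that case, with one hypothesis fewer. The restriction is sharp for Fr\'echet spaces: every infinite-dimensional vertical space occurs in a counterexample. We also prove controllability on $\Diff S^1$ and on the Virasoro-Bott group without the Rashevski{\u\i}-Chow theorem.
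\end{abstract}

\maketitle

\section{Introduction}

Our aim is to give a simple proof of the first-order conditions for sub-Riemannian geodesics in infinite dimensions, and to determine when these conditions hold. On a finite-dimensional manifold with a horizontal sub-bundle $\calH$, a minimizing horizontal curve is normal or singular, see~\cite{Mon}. For manifolds modeled on convenient vector spaces, Grong, Markina and Vasil'ev~\cite{GMV} replaced singular curves by {\it semi-rigid} ones, along which some infinitesimal horizontal variation cannot be integrated. Their main result~\cite[Theorem~1]{GMV} states that a geodesic is semi-rigid or solves a system of Euler equations with a multiplier $\lambda$, and that all solutions of this system are geodesics. All our references to~\cite{GMV} are to the arXiv version of January 2012.

We do not prove this theorem in its stated generality, because its first half is false. The obstacle is a known one. Arguill\`ere and Tr\'elat~\cite{AT} and Arguill\`ere~\cite{Ar} pointed out that the differential of the endpoint map need not have closed range, which leads to {\it elusive} geodesics that are neither normal nor singular. This alone does not contradict~\cite{GMV}, since an elusive geodesic might be semi-rigid. We exhibit a minimizer which is not normal and along which {\it every} infinitesimal horizontal variation can be integrated.

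Our proof of the corrected theorem consists of two steps of linear algebra. First, the differential of the energy factors through the linearized constraint, which produces a multiplier as a linear functional. Second, if $\calH$ has codimension $n<\infty$, then the candidates for this functional form an affine space of dimension at most $n$, while smooth curves already supply an $n$-dimensional family of candidates. We use no orthogonal complements in spaces of curves and solve no differential equation in an infinite-dimensional space. The first variation formula and the integration by parts are standard, and are the same as in~\cite{GMV}. Solving only the vertical part of the variational equation is the idea behind Hsu's holonomy map~\cite{Hsu}, see also~\cite{CGR}, and the dimension count is a form of the classical du Bois-Reymond argument.

The paper is arranged as follows. Section~2 contains the definitions and the corrected theorem. It yields the second half of~\cite[Theorem~1]{GMV} in full generality, and the first half in finite codimension, which is the case in the applications of~\cite{GMV}. In Section~3 we construct the counterexamples and locate the gap in the original argument. Section~4 gives a short proof, at full strength, of the other principal result of~\cite{GMV}, the controllability on $\Diff S^1$ and on the Virasoro-Bott group.

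\section{Multipliers on manifolds with constraints}

\subsection{Geodesics and semi-rigid curves}

Manifolds are modeled on convenient vector spaces~\cite{KM}, and curves are smooth and parametrized on $I=[0,1]$. Let $\calH$ be a splitting sub-bundle of $TM$ with a possibly weak metric $\mathbf h$. We recall the definitions of~\cite{GMV}.

A curve $\gamma$ is {\it horizontal} if $\dot\gamma$ lies in $\calH$, and its energy is then $E(\gamma)=\frac12\int_0^1\mathbf h(\dot\gamma,\dot\gamma)\,dt$. A {\it horizontal variation} of $\gamma$ is a smooth family $\gamma^s$, $|s|<\epsilon$, of horizontal curves with fixed endpoints and $\gamma^0=\gamma$. The fields $\partial_s\gamma^s|_{s=0}$ of all such variations form the set $\Var_{\calH}(\gamma)$. Let $\Vect^{fix}(\gamma)$ be the space of vector fields $X$ along $\gamma$ vanishing at $t=0$ and $t=1$. Its subspace $\Vect^{fix}_{\calH}(\gamma)$ is defined by the condition $\jmath(\partial_tX)\in T\calH$, where $\jmath$ is the canonical flip of $T(TM)$.

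\begin{definition}
A horizontal curve $\gamma$ is a geodesic if $\partial_sE(\gamma^s)|_{s=0}=0$ for all its horizontal variations. It is semi-rigid if $\Var_{\calH}(\gamma)\subsetneq\Vect^{fix}_{\calH}(\gamma)$.
\end{definition}

\subsection{Local description}

As in~\cite[Section~3.4]{GMV}, we work on an open set $U\subset M$ with a bundle chart $TU\cong U\times V$, given by a $V$-valued one-form $\theta$. The convenient vector space $V$ has a bounded inner product $\langle\cdot,\cdot\rangle$ and an orthogonal splitting $V=\calH_0\oplus\calV_0$, and $\theta$ maps each fiber of $\calH$ isometrically onto $\calH_0$. For curves in $V$ we write $\llangle y_1,y_2\rrangle=\int_0^1\langle y_1,y_2\rangle\,dt$.

Fix a horizontal curve $\gamma$ in $U$. For a vector field $X$ along $\gamma$, put
$$
u=\theta(\dot\gamma),\qquad \Xi X=\partial_t\theta(X)-d\theta(\dot\gamma,X),\qquad PX=\pr_{\calV_0}\Xi X .
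$$
Two assumptions are made in~\cite{GMV}.
\begin{itemize}
\item[(A)] For some bilinear map $a^\top\colon V\times V\to V$, the identity $\langle d\theta(v_1,v_2),w\rangle=\langle\theta(v_2),a^\top(\theta(v_1),w)\rangle$ holds.
\item[(B)] The problem $\Xi X=y$, $X(0)=0$, is uniquely solvable for each $y\in C^\infty(I,V)$.
\end{itemize}
The curve $\gamma$ is called {\it normal} if some $\lambda\in C^\infty(I,\calV_0)$ satisfies
\begin{equation}\label{eq:normal}
\dot u=-\pr_{\calH_0}a^\top(u,u+\lambda),\qquad \dot\lambda=-\pr_{\calV_0}a^\top(u,u+\lambda).
\end{equation}
Under (A) and (B), Theorem~1 of~\cite{GMV} asserts that each geodesic is semi-rigid or normal, that each normal curve is a geodesic, and that a semi-rigid curve may fail to be a geodesic.

\begin{lemma}\label{lemma:var}
We have $\Vect^{fix}_{\calH}(\gamma)=\{X\in\Vect^{fix}(\gamma):PX=0\}$. If $X$ is the field of a horizontal variation $\gamma^s$, then $PX=0$ and $\partial_sE(\gamma^s)|_{s=0}=\llangle u,\Xi X\rrangle$.
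\end{lemma}

\begin{proof}
In a chart of $M$ we have $d\theta(v,w)=(\partial_v\theta)(w)-(\partial_w\theta)(v)$, and so
\begin{equation}\label{eq:chart}
\Xi X=(\partial_X\theta)(\dot\gamma)+\theta(\dot X).
\end{equation}
This is the derivative of the function $\theta\colon TU\to V$ along the vector $\jmath(\partial_tX)=(\gamma,\dot\gamma;X,\dot X)$. Since the bundle chart identifies $\calH|_U$ with $U\times\calH_0$, this vector is tangent to $\calH$ exactly when $PX=0$. If $X$ comes from a horizontal variation, the vector equals $\partial_s\dot\gamma^s|_{s=0}$. Hence $\Xi X=\partial_s\theta(\dot\gamma^s)|_{s=0}$, which lies in $\calH_0$, and it remains to differentiate $E(\gamma^s)=\frac12\llangle\theta(\dot\gamma^s),\theta(\dot\gamma^s)\rrangle$.
\end{proof}

\subsection{The multiplier rule}

\begin{definition}
A multiplier of $\gamma$ is a linear functional $\Lambda$ on $C^\infty(I,\calV_0)$, not necessarily bounded, such that
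\begin{equation}\label{eq:mult}
\llangle u,\Xi X\rrangle+\Lambda(PX)=0
\end{equation}
for all $X\in\Vect^{fix}(\gamma)$.
\end{definition}

We can now state the corrected theorem. Assumption (B) is not needed.

\begin{theorem}\label{theorem:main}
Let $\gamma$ be a horizontal curve in $U$.
\begin{itemize}
\item[(a)] If $\gamma$ is a geodesic, then it is semi-rigid or has a multiplier. If $\gamma$ has a multiplier, then it is a geodesic.
\item[(b)] Assume {\rm(A)}. A curve $\lambda\in C^\infty(I,\calV_0)$ satisfies~\eqref{eq:normal} if and only if $\llangle\lambda,\cdot\rrangle$ is a multiplier.
\item[(c)] Assume {\rm(A)} and $\dim\calV_0<\infty$. Then every multiplier equals $\llangle\lambda,\cdot\rrangle$ for some $\lambda\in C^\infty(I,\calV_0)$.
\end{itemize}
\end{theorem}

\begin{proof}
{\bf (a)} Let $\gamma$ be a geodesic which is not semi-rigid. By Lemma~\ref{lemma:var}, the functional $X\mapsto\llangle u,\Xi X\rrangle$ on $\Vect^{fix}(\gamma)$ vanishes on $\ker P$. Hence~\eqref{eq:mult} defines $\Lambda$ on $P(\Vect^{fix}(\gamma))$, and any linear extension is a multiplier. Conversely, \eqref{eq:mult} and Lemma~\ref{lemma:var} give $\partial_sE(\gamma^s)|_{s=0}=-\Lambda(0)=0$ for every horizontal variation.

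\smallskip\noindent
{\bf (b)} Put $r=\dot u+\dot\lambda+a^\top(u,u+\lambda)$, so that~\eqref{eq:normal} means $r=0$. For $X\in\Vect^{fix}(\gamma)$, integration by parts and (A) give
\begin{equation}\label{eq:parts}
\llangle u,\Xi X\rrangle+\llangle\lambda,PX\rrangle=\llangle u+\lambda,\Xi X\rrangle=-\llangle r,\theta(X)\rrangle .
\end{equation}
If $r=0$, this vanishes. For the converse, take $\theta(X)=\varphi(t)v$ with arbitrary $v\in V$ and $\varphi(0)=\varphi(1)=0$. The function $\langle r,v\rangle$ is smooth by (A), so it must be zero.

\smallskip\noindent
{\bf (c)} Let $n=\dim\calV_0$ and let $\Lambda$ be a multiplier. Call $X$ vertical if $\theta(X)$ lies in $\calV_0$, and put
$$
N=\{PX\,:\,X\in\Vect^{fix}(\gamma)\text{ is vertical}\}\subseteq C^\infty(I,\calV_0).
$$
For vertical $X$, the equation $PX=w$ is a linear ordinary differential equation for the curve $\theta(X)$ in $\calV_0\cong\real^n$. So it has a unique solution $X_w$ with $X_w(0)=0$. The space $N$ is the kernel of $w\mapsto\theta(X_w(1))\in\calV_0$, and thus has codimension at most $n$. Therefore, the linear functionals that agree with $\Lambda$ on $N$ form an affine space $\mathcal S$ of dimension at most~$n$.

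The second equation in~\eqref{eq:normal} is an inhomogeneous linear differential equation for $\lambda$, with smooth coefficients by (A). Its solutions form an affine space of dimension $n$. For each solution, the expression~\eqref{eq:parts} vanishes on vertical fields, so $\llangle\lambda,\cdot\rrangle\in\mathcal S$ by~\eqref{eq:mult}. The affine map $\lambda\mapsto\llangle\lambda,\cdot\rrangle$ is injective. Hence it maps the solutions onto $\mathcal S$, which contains~$\Lambda$.
\end{proof}

\begin{corollary}\label{cor}
Assume {\rm(A)}. Every normal curve is a geodesic. If $\calH$ has finite codimension, then every geodesic in $U$ is semi-rigid or normal.
\end{corollary}

The last assertion of~\cite[Theorem~1]{GMV} is settled by the classical Martinet line~\cite{Mon}, traversed with non-constant speed. From now on, $\rho(t)=t(1-t)$.

\begin{example}
On $\real^3$, take $\theta=(dx,dy,dz-y^2dx)$, $\calH_0=\real^2\times\{0\}$, the Euclidean inner product, and $\gamma(t)=(t^2,0,0)$. The field $X=(0,\rho,0)$ satisfies $PX=0$. A horizontal variation with this field would give $0=z^s(1)=s^2\int_0^12t\rho^2\,dt+O(s^3)$, which is impossible. So $\gamma$ is semi-rigid. It is not a geodesic, since the energy has derivative $-\frac13$ along the variation $(t^2+s\rho,0,0)$.
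\end{example}

\section{Lie groups with constraints of infinite codimension}

The next result shows that finite codimension in Corollary~\ref{cor} cannot be replaced by any weaker condition on the Fr\'echet space $\calV_0$ and its inner product.

\begin{theorem}\label{theorem:counter}
Let $\calV_0$ be any infinite-dimensional Fr\'echet space with a continuous inner product. There exist a regular Lie group, a left-invariant sub-Riemannian structure on it with vertical space $\calV_0$ satisfying {\rm(A)} and {\rm(B)}, and a horizontal curve $\gamma$, such that
\begin{itemize}
\item[(a)] $\gamma$ minimizes the energy among horizontal curves with the same endpoints, and so is a geodesic;
\item[(b)] $\gamma$ is not semi-rigid;
\item[(c)] $\gamma$ has no bounded multiplier, and in particular is not normal.
\end{itemize}
\end{theorem}

\begin{proof}
Choose pairwise orthogonal non-zero vectors $f_1,f_2,\dots$ in $\calV_0$. Since $\calV_0$ is metrizable, we can rescale them so that $f_n\to0$. The operator
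$$
D\colon\ell^2\to\calV_0,\qquad Dy=\sum_{n\geq1}4^{-n}y_nf_n,
$$
is continuous and injective, and has an adjoint $D^*\colon\calV_0\to\ell^2$ by the Riesz theorem. Let $M=V=\real\times\ell^2\times\calV_0$, with the product inner product on $V$, and let $\calH_0=\real\times\ell^2\times\{0\}$. We give $M$ the group law
$$
(x_1,y_1,z_1)(x_2,y_2,z_2)=(x_1+x_2,\ y_1+y_2,\ z_1+z_2+x_1Dy_2),
$$
whose left Maurer-Cartan form is $\theta=(dx,dy,dz-xD\,dy)$. The equation $\theta(\dot\gamma)=u$ is solved by two successive integrations, so the group is regular. Assumption (A) holds with
$$
a^\top\big((\xi,\eta,\zeta),(\xi_1,\eta_1,\zeta_1)\big)=\big(\langle D\eta,\zeta_1\rangle,\,-\xi D^*\zeta_1,\,0\big).
$$
For a field with coordinates $X=(\xi,\eta,\zeta)$ along any curve $(x,y,z)$, formula~\eqref{eq:chart} reads
\begin{equation}\label{eq:Xi}
\Xi X=\big(\dot\xi,\ \dot\eta,\ \dot\zeta-D(\xi\dot y+x\dot\eta)\big),
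\end{equation}
and (B) also follows by two integrations.

A curve is horizontal when $\dot z=D(x\dot y)$. Let $e=\sqrt3\,(2^{-n})_{n\geq1}$, a unit vector in $\ell^2$, and define $\gamma=(x,y,z)$ by
$$
x(t)=\cos t,\qquad y(t)=(\sin t)\,e,\qquad z(t)=D\int_0^tx\dot y .
$$
Below, integrals without limits are taken over $I$. Put $\kappa=\int x\dot\rho=\int\rho\sin t>0$.

\smallskip\noindent
{\bf (a)} Let $(x+\xi,y+\eta,\tilde z)$ be a horizontal curve with the same endpoints as $\gamma$. Then $\xi$ and $\eta$ vanish at $t=0,1$, and $\int(\xi\dot y+x\dot\eta+\xi\dot\eta)=0$ because $D$ is injective. Using $\ddot x=-x$ and $\dot y=xe$, we get
$$
\int\big(\dot x\dot\xi+\langle\dot y,\dot\eta\rangle\big)=\Big\langle e,\int(\xi\dot y+x\dot\eta)\Big\rangle=-\int\xi\langle e,\dot\eta\rangle .
$$
Hence the energy of this curve equals
$$
E(\gamma)+\frac12\int(\dot\xi^2-\xi^2)+\frac12\int\|\dot\eta-\xi e\|^2 .
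$$
This is at least $E(\gamma)$, since $\xi(t)^2\leq\int\dot\xi^2$ for all $t\in I$.

\smallskip\noindent
{\bf (b)} Let $X=(\xi,\eta,\zeta)\in\Vect^{fix}_{\calH}(\gamma)$. By Lemma~\ref{lemma:var} and~\eqref{eq:Xi}, we have $\zeta(t)=D\int_0^t(\xi\dot y+x\dot\eta)$. Since $\zeta(1)=0$, it follows that $\int(\xi\dot y+x\dot\eta)=0$. For small $s$, define
$$
x^s=x+s\xi,\qquad y^s=y+s\eta-s^2\rho\,\frac{\int\xi\dot\eta}{\int x^s\dot\rho},\qquad z^s(t)=D\int_0^tx^s\dot y^s .
$$
The denominator is a real number close to $\kappa$, so this is a smooth family of horizontal curves. Its derivative at $s=0$ is $X$. The terms of order $s^2$ in $\int x^s\dot y^s$ cancel, so $\int x^s\dot y^s=\int x\dot y$ and both endpoints are fixed. Thus $X\in\Var_{\calH}(\gamma)$.

\smallskip\noindent
{\bf (c)} For $v\in\ell^2$, the field $X_v=(0,\rho v,\rho xDv)$ lies in $\Vect^{fix}(\gamma)$, and $\Xi X_v=(0,\dot\rho v,-\rho\sin t\,Dv)$. So every multiplier satisfies
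\begin{equation}\label{eq:forced}
\Lambda(\rho\sin t\,Dv)=\kappa\langle e,v\rangle .
\end{equation}
Taking for $v$ the $n$-th basis vector multiplied by $4^n$, we obtain $\Lambda(\rho\sin t\,f_n)=\sqrt3\,\kappa\,2^n$, although $f_n\to0$. Hence $\Lambda$ is unbounded. As every functional $\llangle\lambda,\cdot\rrangle$ is bounded, $\gamma$ is not normal by Theorem~\ref{theorem:main}(b).
\end{proof}

For $\calV_0=\ell^2$ we obtain a Hilbert Lie group with a strong metric. Theorem~\ref{theorem:counter} contradicts both~\cite[Theorem~1]{GMV} and its version for Lie groups~\cite[Theorem~3]{GMV}.

\begin{remark}
A bracket generating condition does not repair the statement. Take instead $\calV_0=\ell^2$ and $D=\id$. This distribution, which appears in~\cite{Ar}, is bracket generating of step two. Give $\calV_0$ the weak inner product $\sum2^{-n}z_n\tilde z_n$. The proofs of (A), (B), (a), (b) and~\eqref{eq:forced} are unchanged. If $\Lambda=\llangle\lambda,\cdot\rrangle$, then~\eqref{eq:forced} says that all coordinates of $\int\rho\sin t\,\lambda\in\ell^2$ equal $\sqrt3\,\kappa$, which is impossible.
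\end{remark}

\begin{remark}
The gap in~\cite{GMV} is in Case a) of the proof, which uses the identity $\Vect^{fix}_{\calH}(\gamma)=\Xi^{-1}\pr_{\calH_0}\Xi\Vect^{fix}(\gamma)$. The projection does not preserve the condition at $t=1$. Indeed, by~\eqref{eq:Xi} the field $\Xi^{-1}\pr_{\calH_0}\Xi X_v$ ends at $(0,0,\kappa Dv)$. The same computation shows that the identity already fails in the three-dimensional Heisenberg group.
\end{remark}

\section{Controllability on $\Diff S^1$ and the Virasoro-Bott group}

\subsection{The groups and their horizontal sub-bundles}

Let $\wDiff S^1$ be the group of increasing diffeomorphisms of $\real$ with $\phi(\vartheta+2\pi)=\phi(\vartheta)+2\pi$. It covers the group $\Diff S^1$ of orientation preserving diffeomorphisms of the circle. For $\mu\in\real$ and $\nu\neq0$, the Virasoro-Bott group $\calG_{\mu\nu}$ is $\wDiff S^1\times\real$ with the product $(\phi,b_1)(\psi,b_2)=(\phi\circ\psi,b_1+b_2+\Omega(\phi,\psi))$, where
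$$
\Omega(\phi,\psi)=\frac{\mu}{4\pi}\int_0^{2\pi}(\phi+\psi-\phi\circ\psi-\id)\,d\vartheta+\frac{\nu}{4\pi}\int_0^{2\pi}\log(\phi\circ\psi)'\,d\log\psi' .
$$
Its Lie algebra is $C^\infty(S^1)\oplus\real$, with
$$
\big[(x,a),(y,b)\big]=\Big(x'y-xy',\ \frac1{2\pi}\int_0^{2\pi}(\mu xy'+\nu x'y'')\,d\vartheta\Big).
$$
It splits as $\Lieh\oplus\Liek$, where $\Lieh$ consists of the pairs $(x,0)$ with $x$ of mean zero, and $\Liek\cong\real^2$ of the pairs with $x$ constant. On $\calG_{\mu\nu}$, the horizontal sub-bundle consists of the left translates of $\Lieh$. On $\wDiff S^1$ and $\Diff S^1$, it consists of the left translates of the fields of mean zero.

The cocycle $\Omega$ vanishes when either argument is a translation. Hence $\exp(a,b)=(\id+a,b)$ for $(a,b)\in\Liek$, the subgroup $K=\exp\Liek$ is abelian, and $\Ad_K$ preserves $\Lieh$. For the same reason, $\exp(2\pi p)$ is central, where $p=(1,0)\in\Liek$.

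\subsection{Controllability}

The reduction to $K$ and the use of two Fourier modes below are taken from~\cite{GMV}. There, the points of $K$ are reached by constructing three-dimensional subgroups and applying the Rashevski{\u\i}-Chow theorem in them. We reach these points by conjugating one full rotation.

\begin{theorem}[\cite{GMV}]
In each of the groups $\calG_{\mu\nu}$ with $\nu\neq0$, $\wDiff S^1$ and $\Diff S^1$, any two points are joined by a smooth horizontal curve.
\end{theorem}

\begin{proof}
The projections of $\calG_{\mu\nu}$ onto the other two groups preserve horizontality, so we consider only $\calG_{\mu\nu}$. Let $R$ be the set of endpoints of horizontal curves starting at the identity. It is a subgroup, since horizontal curves can be left translated, reversed, and concatenated after a reparametrization that is constant near the ends. By left invariance, it suffices to show that $R=\calG_{\mu\nu}$.

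Let $c$ be any curve starting at the identity, with left logarithmic derivative $w$, and put $k(t)=\int_0^t\pr_{\Liek}w$. The curve $c\exp(-k)$ has left logarithmic derivative $\Ad_{\exp k}(w-\pr_{\Liek}w)\in\Lieh$. Therefore,
\begin{equation}\label{eq:lift}
c(1)\exp\Big(-\int_0^1\pr_{\Liek}w\,dt\Big)\in R .
\end{equation}
As $\calG_{\mu\nu}$ is a convex set, $c(1)$ is arbitrary, and it remains to prove that $K\subseteq R$. Take $c(t)=g\exp(2\pi tp)g^{-1}$. Then $w=2\pi\Ad_gp$ and $c(1)=\exp(2\pi p)$, so~\eqref{eq:lift} gives
\begin{equation}\label{eq:rot}
\exp\big(2\pi(p-\pr_{\Liek}\Ad_gp)\big)\in R\qquad\text{for all }g\in\calG_{\mu\nu}.
\end{equation}
For $n\geq1$, let $S=(\sin n\vartheta,0)$, $C=(\cos n\vartheta,0)$ and $Z_n=\big(1,-\frac12(\mu+\nu n^2)\big)\in\Liek$. Then $[S,p]=[S,Z_n]=nC$ and $[S,C]=nZ_n$. It follows that
$$
\Ad_{\exp(sS)}p=p+(\sinh ns)\,C+(\cosh ns-1)\,Z_n .
$$
Indeed, the right-hand side $q(s)$ satisfies $\partial_sq=[S,q]$, so $\Ad_{\exp(-sS)}q(s)$ is constant. By~\eqref{eq:rot}, the group $R$ contains $\exp(\tau Z_n)$ for all $\tau\leq0$, and hence for all real $\tau$. Since $\nu\neq0$, the vectors $Z_1$ and $Z_2$ span $\Liek$, and so $K\subseteq R$.
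\end{proof}

\end{document}
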